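\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{aff}{The affine identity}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Loop-erased walks on an annulus and the affine Fomin identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arista and O'Connell proposed an affine version of Fomin's identity for loop-erased walks. We show that a factor is missing from it, and prove the correct identity for every Markov chain on a graph drawn in an annulus. The factor is determined by the poles of a generating function of hitting probabilities. Consequently, convergence of the hitting distributions of single walks to their Brownian counterparts suffices for a scaling limit of $n$ disjoint loop-erased walks. For every modulus, the limit is an explicit elliptic deformation of the circular orthogonal ensemble, with a discrete Gaussian winding. We also find all identities of Fomin's type on any oriented surface. The probability of a single isotopy class obeys one only in Fomin's setting and in the affine setting, and is $\#P$-hard to compute in every other case.
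\end{abstract}

\maketitle

\section{Introduction}

Fomin's identity \cite{Fo} interprets a determinant of hitting probabilities as the probability of a non-intersection event for loop-erased walks. Arista and O'Connell \cite{AO} proposed an affine version, as a first step towards domains with holes, and used it to relate Brownian motions in an annulus to the Circular Orthogonal Ensemble (COE). We correct their identity, extend it to all annular networks, and compute its scaling limit. We then determine how far such identities extend to other domains. Our chains need not be reversible.

\subsection{Determinant formulas in the affine setting}

Consider a Markov chain on a finite directed graph drawn in an annulus, absorbed on the outer boundary. Lift it to a horizontal strip, with deck translation $\cS$ and hitting probabilities $h(a,b)$. Take starting points $a_1<\dots<a_n<\cS a_1$ on the lower boundary and end points $b_1<\dots<b_n<\cS b_1$ on the upper boundary. Set
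\begin{equation}\label{H}
H(z)=\Big(\sum_{k\in\Z}z^kh(a_i,\cS^kb_j)\Big)_{i,j=1}^n .
\end{equation}
Let $L$ be the probability that independent walks $P_i$ on the strip, started at $a_i$, end at $b_i$ and satisfy
\begin{equation}\label{cond}
P_i\cap LE(P_{i-1})=\emptyset\quad(1\le i\le n),\qquad P_0=\cS^{-1}P_n,
\end{equation}
where $LE$ is chronological loop-erasure. This is the event of \cite{AO}, with left and right exchanged.

\begin{aff}
The non-zero entries of $H$ are rational functions. They have the same poles $\varrho$ in $\C^*=\C\setminus\{0\}$, counted with multiplicity, and these poles are positive. If
\begin{equation}\label{E}
E(z)=\prod_{\varrho>1}(1-z/\varrho)\prod_{\varrho<1}(1-\varrho/z)=\sum_kE_kz^k,
\end{equation}
then
\begin{equation}\label{main}
L=\sum_{\sigma\in S_n}\sum_{\mathbf k\in\Z^n}\sgn(\sigma)\,E_{-k_1-\dots-k_n}\prod_{i=1}^nh(a_i,\cS^{k_i}b_{\sigma(i)}).
\end{equation}
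\end{aff}

Theorem 3.1 of \cite{AO} asserts \eqref{main} with $E=1$. In Section \ref{statement} we give an example in which its two sides are $1/16$ and $1/15$. We also prove that, given the end points, the total winding of the loop-erased walks is distributed as a constant plus a sum of independent Bernoulli variables.

The closest earlier work is that of Berestycki, Lis, Liu and Peltola \cite{BLLP}. On the square lattice, they use Fomin's identity with complex weights to express the law of the winding through a determinant and the measure of non-contractible loops. Their observation is our starting point, \eqref{R} below; see also Kenyon and Wilson \cite{KW}. The new step is to eliminate the loop measure, for which we locate the zeros of the polynomials involved. Related results on real zeros are known for reversible annular Laplacians \cite{Ke}, for dimers \cite{KOS}, and for totally positive sequences and periodic matrices \cite{Ed,LP}. For $n=1$, the function $E$ is the denominator in Edrei's factorisation \cite{Ed}.

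\subsection{Scaling limits and random matrices}

In \cite{AO} the passage to Brownian motion is informal. For the square lattice, \cite{BLLP} proves convergence to the COE, and of the curves to multiradial SLE$(2)$, when first the mesh and then the inner radius $r$ tend to zero. The limiting characteristic function of the winding is given in their Theorem 1.1 in terms of a Brownian loop measure, up to an error which vanishes with $r$.

Since \eqref{main} involves only hitting probabilities, we need no lattice and no convergence of loop measures. Let $\cS$ be translation by $2\pi$, and let $r=e^{-T}\in(0,1)$. Assume only that the hitting distribution from each $a_i$ converges weakly to the Brownian one, with density
\begin{equation}\label{sech}
h_i(y)=\frac1{2T}\sech\frac{\pi(y-x_i)}{2T},\qquad x_1<\dots<x_n<x_1+2\pi .
\end{equation}
We prove that the lifted end points of $n$ disjoint loop-erased walks on the annulus then have the limiting (unnormalised) density
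\begin{equation}\label{ell}
w(\mathbf y)=\sqrt{\frac\pi T}\,\frac{(\theta_1'(0)/2\pi)^n}{\theta_2(0)}\,e^{-S^2/4T}\,
\frac{\prod_{i<j}\theta_1\big(\frac{x_j-x_i}2\big)\theta_1\big(\frac{y_j-y_i}2\big)}{\prod_{i,j}\theta_4\big(\frac{y_j-x_i}2\big)} .
\end{equation}
Here $S=\sum_i(y_i-x_i)$, and the $\theta_k$ are the Jacobi theta functions of nome $r$. The formula is exact for all $n$ and $r$, and gives the COE as $r\to0$.

\subsection{Other domains}

One would like a formula such as \eqref{main} for every isotopy class of paths in every multiply connected domain. For general Markov chains there is none. On any oriented surface, we show that the linear statistics determined by hitting probabilities and loop measures are exactly those given by Fomin's identity twisted by homology. All others are $\#P$-hard. In particular, a single class has a formula only in Fomin's configuration in a disc and in the affine configuration.

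\subsection{Organisation of the paper}

Section \ref{back} recalls Fomin's identity, and Section \ref{affine} proves the affine version. Sections \ref{circ} and \ref{surf}, which are independent of each other, treat scaling limits and general surfaces.

\section{Fomin's identity with twisted weights}\label{back}

A \emph{network} is a finite directed graph embedded in a compact connected oriented surface $\Sigma$. Multiple edges and self-loops are allowed, and opposite edges are drawn side by side. The graph meets $\partial\Sigma$ only in \emph{sources}, which have no incoming edges, and \emph{sinks}, which have no outgoing edges. The other vertices form a set $V$.

The edges carry transition probabilities $\omega(e)>0$, with sum at most one at each vertex, and the chain is killed with the remaining probability. We assume that the transition matrix $A$ on $V$ has spectral radius less than one. To start from an ordinary vertex, as in \cite{AO}, attach a source to it by an edge of weight one.

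The weight of a walk is the product of the weights of its edges. A rooted closed walk $\ell$ of length $|\ell|\geq1$ has measure $m(\ell)=\omega(\ell)/|\ell|$. We use two standard facts \cite{La}. First, for $U\subset V$,
\begin{equation}\label{det}
\det(I-A_U)=\sum_C(-1)^{|C|}\omega(C)=\exp\big(-m\{\ell\subset U\}\big),
\end{equation}
where $C$ runs over sets of disjoint directed cycles in $U$. Second, if $\gamma$ is a self-avoiding path from a source to a sink through $U$, the walks through $U$ with loop-erasure $\gamma$ have total weight
\begin{equation}\label{one}
\omega(\gamma)\exp m\{\ell\subset U:\ell\cap\gamma\ne\emptyset\}.
\end{equation}

Fix $n$ sources $a_i$ and $n$ sinks $b_i$. A \emph{family} $\gamma$ consists of vertex-disjoint self-avoiding paths $\gamma_i$ from $a_i$ to $b_{\sigma(i)}$, for some $\sigma\in S_n$, and we put $\sgn(\gamma)=\sgn(\sigma)$. Let $W(\gamma)$ be the probability that independent walks $P_i$ from $a_i$ have loop-erasures $\gamma_i$ and satisfy Fomin's condition $P_j\cap LE(P_i)=\emptyset$ for $i<j$. Applying \eqref{one} $n$ times gives
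\begin{equation}\label{W}
W(\gamma)=\omega(\gamma)\exp m\{\ell:\ell\cap\gamma\neq\emptyset\}=\omega(\gamma)\frac{\det(I-A_{V\setminus\gamma})}{\det(I-A)} .
\end{equation}
Fomin's identity \cite[Theorem 7.1]{Fo} states that the determinant of the matrix of hitting probabilities equals $\sum_\gamma\sgn(\gamma)W(\gamma)$.

These are identities of absolutely convergent power series in the weights. They therefore remain true if $\omega(e)$ is replaced by $\omega(e)z^{k(e)}$, where $k(e)\in\Z^d$ and $z$ lies on the unit torus. Write $A(z)$ and $H(z)$ for the resulting transition and hitting matrices, and put $D(z)=\det(I-A(z))$. Extending $k$ additively, we obtain
\begin{align}
D(z)\det H(z)&=\sum_{\gamma,C}\sgn(\gamma)(-1)^{|C|}\omega(\gamma)\omega(C)z^{k(\gamma)+k(C)},\label{tw}\\
D(z)/D(1)&=\exp\sum_\ell m(\ell)\big(1-z^{k(\ell)}\big).\label{D}
\end{align}
In \eqref{tw}, $C$ runs over sets of disjoint cycles avoiding $\gamma$.

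\section{The affine identity}\label{affine}

\subsection{Statement}\label{statement}

A network is \emph{annular} if $\Sigma$ is an annulus with the sources on one boundary circle and the sinks on the other. Number the lifts of the chosen sources and sinks from left to right, so that $a_{i+n}=\cS a_i$ and $b_{i+n}=\cS b_i$.

By planarity, the lift of a family joins $a_i$ to $b_{i+j}$ for all $i\in\Z$, for a single integer $j$ which we call its \emph{winding}. Let $W_j$ be the sum of $W(\gamma)$ over the families of winding $j$. Let $L_j$ be the probability that independent walks on the strip, from $a_1,\dots,a_n$, end at $b_{1+j},\dots,b_{n+j}$ and satisfy \eqref{cond}. Thus loops are erased on the annulus for $W_j$, and on the strip for $L_j$. Put $\zeta=(-1)^{n-1}$.

\begin{theorem}\label{T1}
Consider an annular network and $n\ge1$, and assume that the matrix $H$ in \eqref{H} is not zero.
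\begin{enumerate}
\item[(i)] Each non-zero entry of $H$ is a rational function. Its poles in $\C^*$ lie in $(0,1)\cup(1,\infty)$. These poles and their multiplicities do not depend on the source or the sink.
\item[(ii)] With $E$ as in \eqref{E},
\begin{equation}\label{gen}
\sum_{j\in\Z}L_j(\zeta z)^j=E(z)\det H(z),\qquad W_j=\frac{L_j}{E(1)} .
\end{equation}
In particular, the constant term gives \eqref{main}.
\item[(iii)] If a family exists, all zeros of $\sum_jW_ju^j$ in $\C^*$ are real and negative. Equivalently, the law proportional to $(W_j)$ is that of an integer plus a sum of independent Bernoulli variables.
\end{enumerate}
\end{theorem}

\begin{remark}
On $\Z\times\{0,1\}$, let the walk step left or right along the lower row with probability $2/5$ each, and up with probability $1/5$. It is absorbed at horizontal displacement $x$ with probability $2^{-|x|}/3$. Take period $2$ and $n=2$, with $a_i=(i,0)$ and $b_i=(i,1)$.

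The event \eqref{cond} asks each walk to leave from its starting point without visiting one given neighbour. The neighbour is visited with probability $1/2$, so
\[
L_0=\Big(\frac13-\frac12\cdot\frac16\Big)^2=\frac1{16}.
\]
The right side of \cite[Theorem 3.1]{AO} is
\[
\frac19\sum_{x\in\Z}(-1)^x4^{-|x|}=\frac1{15}.
\]
Here $E(z)=(1-z/4)(1-1/(4z))$ and $\det H=1/(16E)$, in agreement with \eqref{gen}.
\end{remark}

\begin{remark}
The involution used in \cite{AO} is not defined when a path has to be switched with its own translate. If a family exists, \eqref{gen} shows that the uncorrected formula holds for all $j$ exactly when $E=1$. By \eqref{Q} below, this means that no directed cycle goes round the annulus. The two sums compared in \cite[Section 3.3]{AO} differ by the factor $E(1)$. Since $E$ does not depend on the sinks, the normalised law of the end points on the circle is unaffected.
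\end{remark}

\subsection{Location of the zeros}

Choose a lift of every vertex, including $a_1,\dots,a_n$ and $b_1,\dots,b_n$. Put $k(e)=k$ if $e$ lifts to an edge from a chosen vertex to the $\cS^k$-translate of a chosen vertex. The twisted hitting matrix is then \eqref{H}.

A family of winding $j$ has $k(\gamma)=j$ and sign $\zeta^j$, and every cycle avoiding it is contractible. So, for $n\ge1$, \eqref{tw} and \eqref{W} give
\begin{equation}\label{R}
R(z):=D(z)\det H(z)=D(1)\sum_jW_j(\zeta z)^j .
\end{equation}
We also allow $n=0$, with $R=D$ and $\zeta=-1$. In all cases put $F(u)=R(\zeta u)$. Sources and sinks other than the chosen ones do not affect $F$, and we delete them.

\begin{lemma}\label{deg}
The Laurent polynomial $F$ has non-negative coefficients. Its highest and lowest exponents do not depend on the values of the weights. If $F$ is still non-zero after an edge $e$ is deleted, the deletion changes each of these exponents by at most one.
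\end{lemma}

\begin{proof}
Suppose first that $n=0$. Let every vertex of $V$ independently choose one step of the chain, which may be a killing. Forman's formula \cite{For} reads
\[
D(z)=\mathbb E\prod_c\big(1-z^{k(c)}\big),
\]
where $c$ runs over the cycles formed by the chosen edges. Indeed, expanding the product gives \eqref{det}. A simple cycle in an annulus has $k(c)\in\{0,\pm1\}$, so $D(-u)$ has non-negative coefficients.

The chain can leave $V$ from every vertex. Hence any set of disjoint cycles is, with positive probability, the set of all cycles formed. The highest exponent is therefore the largest number of disjoint cycles with $k(c)=1$, and deleting an edge lowers it by at most one. The lowest exponent is treated in the same way.

For $n\ge1$, the first two assertions follow from \eqref{R}. For the third, let $\gamma$ be a family of winding $j$ which uses $e$, and let $\gamma'$ be a family which avoids $e$. We construct a family which avoids $e$ and has winding within one of $j$. As in \cite{Sc}, we encode paths by functions on faces.

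On the complement of the lifted graph, let $\phi$ equal $i$ between the lifted paths $\gamma_i$ and $\gamma_{i+1}$. It has three properties:
\begin{enumerate}
\item[(a)] $\phi\circ\cS=\phi+n$.
\item[(b)] Crossing an edge from its left to its right raises $\phi$ by $0$ or $1$, and the values of $\phi$ around any vertex differ by at most $1$.
\item[(c)] On the boundary, $\phi=i$ between $a_i$ and $a_{i+1}$, and between $b_{i+j}$ and $b_{i+j+1}$.
\end{enumerate}
Define $\phi'$ from $\gamma'$ in the same way. On the two sides of a fixed lift of $e$, $\phi$ takes values $l$ and $l+1$, while $\phi'$ takes a single value. Add a constant to $\phi'$ to make this value $l$, and set
\[
\psi=\max\big(\phi-1,\min(\phi',\phi)\big).
\]
Properties (a) and (b) are preserved by adding constants and by taking maxima and minima, so $\psi$ has them. It equals $l$ on both sides of the fixed lift, so it does not jump across any lift of $e$. On each boundary line $\phi'-\phi$ is constant, so $\psi-\phi$ is there a constant in $\{0,-1\}$. After adding a constant, $\psi$ thus satisfies (c) for some $j'$ with $|j'-j|\le1$.

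Consider the finitely many edges having $\psi=i-1$ on their left and $\psi=i$ on their right. They form a unit flow from $a_i$ to $b_{i+j'}$, and so contain a self-avoiding path between these points. By (b), the paths obtained for different $i$ are vertex-disjoint. By (a), they can be chosen periodically. Their projection is the required family.
\end{proof}

\begin{proposition}\label{zeros}
For every $n\geq0$, if $F\not\equiv0$, then all its zeros in $\C^*$ are real and negative.
\end{proposition}

\begin{proof}
Let $d$ be the difference between the highest and lowest exponents of $F$. We may assume that $d\ge1$. We first confine the zeros to finitely many rays, using the covering idea of \cite{KOS}.

Let $H_N$, $R_N$ and $F_N$ belong to the $N$-fold cover of the network, which has $nN$ sources and $nN$ sinks. For $|w|=1$, the matrix $H_N(w)$ represents the operator $(h(a_i,b_j))_{i,j\in\Z}$ on sequences with $v_{j+nN}=wv_j$. This space is the direct sum, over $z^N=w$, of the spaces of sequences with $v_{j+n}=zv_j$. The same decomposition applies to $I-A$. Hence
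\[
R_N(w)=\prod_{z^N=w}R(z).
\]
It follows that the extreme exponents of $F_N$ also differ by $d$, and that $F(-v)=0$ implies $F_N(-v^N)=0$.

By Lemma \ref{deg}, $F_N$ has non-negative coefficients. It has no zero with $|\arg u|<\pi/d$, because there its non-zero terms lie in an open half-plane. So no power of $v/|v|$ is at angular distance less than $\pi/d$ from $-1$. This forces $v/|v|$ to be a root of unity of order at most $d$.

We now use induction on the number of edges. Since $F$ is not a monomial, some edge $e$ can be deleted without making it vanish. Multiply $\omega(e)$ by $t\in[0,1]$, and call the resulting Laurent polynomial $F^t$. By \eqref{tw} it is continuous in $t$. For $t>0$ its extreme exponents are fixed. Its $d$ zeros therefore move continuously in $\C^*$ on a fixed finite set of rays, and the number on each ray is constant.

Let $t\to0$. By Lemma \ref{deg}, at most one zero tends to $\infty$ and at most one tends to $0$. These are eventually real, since non-real zeros come in conjugate pairs. They are negative, since the coefficients are non-negative. The other zeros tend to zeros of $F^0$, which are negative by induction. Thus all zeros lie on the negative ray for small $t$, and hence for $t=1$.
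\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Part (iii) follows from Proposition \ref{zeros} and \eqref{R}.

By the case $n=0$ of the proposition, the zeros of $D$ in $\C^*$ are positive, and $D(1)>0$. Apply \eqref{R} to a single source and sink. It shows that a non-zero entry of $H$ is a Laurent polynomial with non-negative coefficients divided by $D$. The numerator has no positive zero, so nothing cancels. The poles are thus exactly the zeros of $D$, which proves (i).

It follows that $D/E$ is a monomial. By \eqref{D} and \eqref{E}, both $D$ and $E$ have a continuous logarithm on the unit circle, so the monomial is constant. Therefore
\begin{equation}\label{Q}
Q(z):=\frac{E(z)}{E(1)}=\frac{D(z)}{D(1)}=\exp\sum_\ell m(\ell)\big(1-z^{k(\ell)}\big),\qquad|z|=1 .
\end{equation}
The function $\log|E|$ has mean zero on the unit circle. Hence $E(1)=e^{-m_*}$, where $m_*$ is the measure of the non-contractible loops. By \eqref{R}, it only remains to prove that $L_j=e^{-m_*}W_j$.

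Let walks on the strip satisfy \eqref{cond}. Put $\gamma_i=LE(P_i)$, and extend by $\gamma_{i+n}=\cS\gamma_i$. Consecutive paths are disjoint and each path separates the strip. So all the paths are disjoint, and they form the lift of a family $\gamma$.

Given $\gamma$, the conditions on the different $P_i$ are independent. Formula \eqref{one} holds on the strip by monotone convergence, so $\gamma$ contributes
\[
\omega(\gamma)\exp\sum_{i=1}^nm\{\ell:\ell\cap\gamma_i\ne\emptyset,\ \ell\cap\gamma_{i-1}=\emptyset\}
\]
to $L_j$, where $\ell$ runs over loops in the strip. The indices of the paths met by such a loop form a finite interval. The exponent thus counts the loops whose least index lies in $\{1,\dots,n\}$. That is, it counts exactly one lift of each contractible loop which meets $\gamma$.

Every non-contractible loop meets $\gamma$. Comparison with \eqref{W} now shows that the contribution is $e^{-m_*}W(\gamma)$. \qed

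\section{Circular ensembles}\label{circ}

\subsection{A continuity theorem}

Consider an annular network with $n$ sources and any number of sinks. Let $\cS$ be translation by $2\pi$, and identify each lifted sink with its abscissa. Let $\mu_i=\sum_bh(a_i,b)\delta_b$ be the hitting distribution from $a_i$. Define a measure $\mathcal W$ on the alcove
\[
\mathcal A=\{\mathbf y\in\R^n:y_1<\dots<y_n<y_1+2\pi\}
\]
by giving each $(b_1,\dots,b_n)$ the corresponding mass $W_0$. This is the law of the lifted end points of the $n$ loop-erasures, restricted to the event that all walks are absorbed and Fomin's condition holds.

\begin{theorem}\label{T2}
Take a sequence of annular networks, indexed by $N$, such that each $\mu_i^N$ converges weakly to a non-zero measure $h_i(y)\,dy$. Suppose that $M(s)=\int e^{sy}h_1(y)\,dy$ is finite near $s=0$ and extends to a meromorphic function of finite order on $\C$. Define $E$ by \eqref{E} with $\varrho=e^{2\pi s}$, where $s$ runs over the real poles of $M$ with multiplicity, and put $Q=E/E(1)$. Then $\mathcal W^N$ converges weakly to the measure with density
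\begin{equation}\label{lim}
w(\mathbf y)=[z^0]\ Q(z)\det\Big(\sum_{k\in\Z}z^kh_i(y_j+2\pi k)\Big)_{i,j=1}^n .
\end{equation}
\end{theorem}

\begin{remark}
The growth assumption cannot be dropped. Take $n=1$, and let the walk first cross $N$ concentric rings, making an extra turn in each with probability $1/N$. The turn may be a self-loop, which is erased, or an edge spiralling to the next ring, which is not. Both choices add a Poisson number of turns to the limiting hitting distribution, but the limits of $\mathcal W^N$ differ.
\end{remark}

\begin{proof}
The main task is to prove that $Q_N\to Q$ locally uniformly on $\C^*$, where $Q_N$ is given by \eqref{Q}. Let $\nu^N$ be the law of the lifted end point of a single loop-erased walk from $a_1$. Theorem \ref{T1} with $n=1$, summed over the sinks, gives
\begin{equation}\label{ft}
\int e^{ity}\nu^N(dy)=Q_N(e^{2\pi it})\int e^{ity}\mu_1^N(dy),\qquad t\in\R .
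\end{equation}

\emph{Step 1: compactness.} Since the poles in Theorem \ref{T1} are positive, we can write
\[
Q_N(z)=\prod_l\big(1-\alpha^N_l(z-1)\big)\big(1-\beta^N_l(z^{-1}-1)\big),
\]
with non-increasing, non-negative, finitely supported sequences $\alpha^N,\beta^N$. Hence
\[
|Q_N(e^{2\pi it})|^2\ge1+2(1-\cos2\pi t)\sum_l(\alpha_l^N+\beta_l^N).
\]
Choose $t\in(0,1)$ with $M(it)\ne0$. By \eqref{ft} the left side is bounded in $N$, and so is the sum on the right.

Every subsequence therefore has a further subsequence along which all $\alpha^N_l$ and $\beta^N_l$, and their two sums, converge. Along it, locally uniformly on $\C^*$,
\[
Q_N(z)\to e^{-c_+(z-1)-c_-(z^{-1}-1)}\,\Pi(z).
\]
Here $\Pi$ is the product formed from the limits $\alpha_l,\beta_l$, and $c_\pm\ge0$ are the amounts lost from the two sums in the limit. We show that $\Pi=Q$ and $c_\pm=0$.

\emph{Step 2: the zeros.} By \eqref{ft} and L\'evy's continuity theorem, $\nu^N$ converges along the subsequence to a non-zero measure $\nu$. Let $J_N=\lfloor y/2\pi\rfloor$, where $y$ has the normalised law $\nu^N$.

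Enlarge the annulus, and join all sinks by edges of weight one to a single new sink, so that the lifts in $[0,2\pi)$ lead to a common lift. Then $J_N$ is a winding in the new network. By Theorem \ref{T1}(iii), it is a constant plus a sum of independent Bernoulli variables. Thus, for real $t$ and $s$,
\[
|\mathbb Ee^{itJ_N}|\le e^{-(1-\cos t)\Var J_N},\qquad
\mathbb Ee^{s(J_N-\mathbb EJ_N)}\le\exp\big(e^{|s|}\Var J_N\big).
\]
Tightness and the first bound show that the variances are bounded, and then so are the means. By the second bound, $\nu$ has all exponential moments.

So $\Lambda(s)=\int e^{sy}\nu(dy)$ is entire, and positive on $\R$. Analytic continuation of the limit of \eqref{ft} gives
\begin{equation}\label{cont}
\Lambda(s)\exp\big(c_+(e^{2\pi s}-1)+c_-(e^{-2\pi s}-1)\big)=\Pi(e^{2\pi s})M(s).
\end{equation}
The left side has no real zeros or poles. The real zeros of $\Pi(e^{2\pi s})$ are therefore the real poles of $M$, with multiplicity. All zeros of $\Pi$ are positive, so $\Pi=Q$.

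\emph{Step 3: the exponential factor.} Since $M$ has finite order, its number of poles in $[-x,x]$ grows at most polynomially in $x$. In $\log|Q(e^{2\pi s})|$, each pole $s'$ with $|s'|\le2|s|$ contributes at most $O(1+|s|)$. Each other pole contributes at most $O(e^{-\pi|s'|})$. So $Q(e^{2\pi s})$ has finite order, and hence so does the entire function \eqref{cont}.

On the other hand, Jensen's inequality gives $\Lambda(s)\ge ce^{-C|s|}$ on $\R$, with $c>0$. Letting $s\to\pm\infty$ in \eqref{cont} forces $c_\pm=0$. Thus $Q_N\to Q$, and by Cauchy's estimates the coefficients converge in $\ell^1(\Z)$.

\emph{Step 4: the measures.} Let $f$ be bounded and continuous, and let $l\in\Z$. The affine symmetric group acts simply transitively on alcoves. So each $\mathbf u\in\R^n$ with coordinates distinct modulo $2\pi$ has a unique expression
\[
u_i=y_{\sigma(i)}+2\pi k_i,\qquad \mathbf y\in\mathcal A,\quad k_1+\dots+k_n=-l .
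\]
Put $f_l(\mathbf u)=\sgn(\sigma)f(\mathbf y)$ for these $\mathbf u$, and $f_l=0$ elsewhere. Theorem \ref{T1} says that
\[
\int f\,d\mathcal W^N=\sum_l\big([z^l]Q_N\big)\int f_l\,d(\mu_1^N\otimes\dots\otimes\mu_n^N).
\]
The functions $f_l$ are uniformly bounded and continuous almost everywhere. We may therefore pass to the limit, which is $\int fw$.
\end{proof}

\subsection{Brownian motion in an annulus}

Consider Brownian motion in $\{r\le|z|\le1\}$, reflected on the inner circle and started at $re^{ix_i}$. The continuous argument at its exit time has density \eqref{sech}; see \cite[Section 5.2]{AO}. So the next theorem applies whenever the stopped walks converge to this process as curves.

\begin{theorem}\label{T3}
Let $n\ge1$ and $T>0$. If each $\mu_i^N$ converges weakly to the density \eqref{sech}, then $\mathcal W^N$ converges weakly to the density \eqref{ell}.
\end{theorem}

\begin{proof}
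Here $M(s)=e^{sx_1}/\cos(Ts)$, so Theorem \ref{T2} applies. Put $q=e^{-\pi^2/T}$ and $\lambda=\pi/(2T)$, and let
\[
c=\prod_{k\ge1}(1-q^{2k}),\qquad\vartheta(u)=\prod_{k\ge0}(1-q^{2k}u)(1-q^{2k+2}/u).
\]
The numbers $\varrho$ are the odd powers of $q$, so $Q(z)=\vartheta(qz)/\vartheta(q)$. We use the identities of Jacobi, Kronecker \cite{We} and Frobenius \cite{Fr}:
\begin{gather*}
c\,\vartheta(u)=\sum_{k\in\Z}(-1)^kq^{k(k-1)}u^k,\qquad
\sum_{k\in\Z}\frac{u^k}{1-vq^{2k}}=\frac{c^2\,\vartheta(uv)}{\vartheta(u)\vartheta(v)}\quad(q^2<|u|<1),\\
\det\Big(\frac{\vartheta(u\xi_i\eta_j)}{\vartheta(u)\vartheta(\xi_i\eta_j)}\Big)
=\frac{\vartheta(u\prod_i\xi_i\eta_i)}{\vartheta(u)}\,
\frac{\prod_{i<j}\xi_j\eta_j\,\vartheta(\xi_i/\xi_j)\vartheta(\eta_i/\eta_j)}{\prod_{i,j}\vartheta(\xi_i\eta_j)} .
\end{gather*}
Take $u=qz$, $\xi_i=-e^{2\lambda x_i}$ and $\eta_j=e^{-2\lambda y_j}$. By Kronecker's identity, the entries in \eqref{lim} are
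\[
\frac{c^2}T\,e^{-\lambda(y_j-x_i)}\,\frac{\vartheta(qz\xi_i\eta_j)}{\vartheta(qz)\vartheta(\xi_i\eta_j)} .
\]
In Frobenius' formula, $Q(z)$ cancels the denominator $\vartheta(qz)$. The only remaining factor which depends on $z$ is $\vartheta(qz\prod_i\xi_i\eta_i)$, whose constant term is $1/c$. Writing $g_\pm(x)=e^{\lambda x}\vartheta(\pm e^{-2\lambda x})$, and noting that $g_+$ is odd, we get
\[
w(\mathbf y)=\frac{(c^2/T)^n}{c\,\vartheta(q)}\,\frac{\prod_{i<j}g_+(x_j-x_i)\,g_+(y_j-y_i)}{\prod_{i,j}g_-(y_j-x_i)} .
\]
Poisson summation in Jacobi's identity gives $c\,\vartheta(q)=\sqrt{T/\pi}\,\theta_2(0)$ and
\[
g_+(x)=\kappa e^{x^2/4T}\theta_1(x/2),\qquad g_-(x)=\kappa e^{x^2/4T}\theta_4(x/2),
\]
where $\kappa=q^{-1/4}\sqrt{T/\pi}/c$. Differentiating $g_+$ at $0$ shows that $c^2/(T\kappa)=\theta_1'(0)/2\pi$. Finally,
\[
\sum_{i<j}\big((x_j-x_i)^2+(y_j-y_i)^2\big)-\sum_{i,j}(y_j-x_i)^2=-S^2 ,
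\]
and \eqref{ell} follows.
\end{proof}

\begin{cor}
Under \eqref{ell}, given the set of end points on the circle and one lift $\mathbf y\in\mathcal A$ of it, the winding $j\in\Z$ has law proportional to $e^{-(S+2\pi j)^2/4T}$. As $r\to0$ with $n$ fixed, the set of end points has density
\[
\frac{1+O(r)}{2\pi^n}\;r^{(n^2-1)/4}\prod_{k<l}|e^{ix_k}-e^{ix_l}|\,|e^{iy_k}-e^{iy_l}| ,
\]
uniformly in $\mathbf x$ and $\mathbf y$. Its normalised law thus tends to the COE in total variation.
\end{cor}

\begin{proof}
The shift $\mathbf y\mapsto(y_2,\dots,y_n,y_1+2\pi)$ adds $2\pi$ to $S$ and preserves the last fraction in \eqref{ell}. This gives the first claim. Summing over all shifts replaces $\sqrt{\pi/T}e^{-S^2/4T}$ by $\theta_3(S/2)$. Now use $\theta_1(x)=2r^{1/4}(1+O(r^2))\sin x$, $\theta_2(0)=2r^{1/4}(1+O(r^2))$ and $\theta_3,\theta_4=1+O(r)$.
\end{proof}

For given $S$, the law of the winding is thus the same for all $n$, odd or even, at every modulus. For $n=1$, the winding in an annulus was studied by Hagendorf and Le Doussal \cite{HL}.

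\section{Identities of Fomin's type on other surfaces}\label{surf}

Fix any $\Sigma$ with $n\geq1$ sources and $n$ sinks. An \emph{arc system} is an isotopy class of $n$ disjoint simple arcs joining the sources to the sinks in some order. For a rational-valued function $f$ on arc systems, put
\[
W(f)=\sum_\gamma\sgn(\gamma)f(\gamma)W(\gamma).
\]
Fomin's identity computes $W(1)$. The \emph{walk data} of a network are the total weights of the walks from a source to a sink in each homotopy class, together with the measures $m$ of the non-trivial free homotopy classes of loops.

A \emph{multicurve} is an embedded oriented curve system consisting of an arc system and any number of closed curves. Cut $\Sigma$ into a disc along $d$ disjoint arcs avoiding the sources and sinks, and let $k(\cdot)\in\Z^d$ record the signed numbers of crossings of the cuts. Two multicurves have the same $k$ exactly when their difference is zero in $H_1(\Sigma;\Z)$.

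\begin{theorem}\label{T4}
The following are equivalent.
\begin{enumerate}
\item[(a)] Any two networks with the same walk data have the same $W(f)$.
\item[(b)] There is a function $g$ on $\Z^d$ such that $g(k(\Gamma))=f(\alpha)$ for every multicurve $\Gamma$, where $\alpha$ is the arc system of $\Gamma$.
\end{enumerate}
If they hold, then
\begin{equation}\label{hom}
W(f)=\sum_{k\in\Z^d}g(k)\,[z^k]\,\frac{D(z)}{D(1)}\det H(z).
\end{equation}
If they fail, computing $W(f)$ for networks with rational weights is $\#P$-hard under polynomial-time Turing reductions.
\end{theorem}

We use Provan's theorem \cite{Pr}. Given a connected plane graph $K$, with two vertices $v,v'$ on its outer face and edges open independently with rational probabilities $p_e$, it is $\#P$-hard to compute the probability that an open path joins $v$ to $v'$.

\begin{proof}
Assume (b). Replacing each $z^k$ by $g(k)$ in \eqref{tw}, and using \eqref{det} and \eqref{W}, gives \eqref{hom}. By \eqref{D}, this implies (a).

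\emph{Saddles.} A \emph{saddle} for $\alpha$ is an embedded rectangle in the interior of $\Sigma$, with corners $s_1,t_1,s_2,t_2$ in cyclic order, which meets $\alpha$ exactly in the directed sides $s_1t_1$ and $s_2t_2$. Replace these sides by $s_1t_2$ and $s_2t_1$, and discard the closed curve if one appears. Call the resulting arc system $\alpha'$.

We claim that (b) holds if $f(\alpha)=f(\alpha')$ for every saddle. Take two homologous multicurves, which we may assume to agree near $\partial\Sigma$. By the Pontryagin--Thom construction, they are the preimages of a regular value under two maps $\Sigma\to S^1$ which agree near $\partial\Sigma$. By Poincar\'e duality, these maps are homotopic relative to $\partial\Sigma$. Under a generic homotopy, the preimage changes by isotopies, by births and deaths of small circles, and by oriented band moves. The only moves which alter the arc system are saddles and their inverses. So $f$ has the same value on both arc systems, which proves the claim.

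Suppose now that (b) fails, and fix a saddle with $f(\alpha)\ne f(\alpha')$. In the networks below, the parts of $\alpha$ outside the rectangle are directed edges of weight one.

\emph{Failure of (a).} In a first network, fill the rectangle with the four edges $s_i\to t_j$, each of weight $1/2$. In a second, use a central vertex $o$, with edges $s_i\to o$ of weight $1$ and $o\to t_j$ of weight $1/2$. In both networks, a passage from $s_i$ to $t_j$ has weight $1/2$ and stays in the rectangle. So the walk data agree.

If the two sides lie on different arcs, the first network gives weight $1/4$ to each of $\alpha$ and $\alpha'$, which have opposite signs. The second has no family. If they lie on the same arc, the first gives weight $1/2$ to each of $\alpha$ and $\alpha'$, which have equal signs. The second gives weight $1$ to $\alpha'$. In either case the values of $W(f)$ differ by a non-zero multiple of $f(\alpha)-f(\alpha')$.

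\emph{Hardness.} Given $K$, add an edge $e_0=vv'$ in the outer face. We may assume that the result has no self-loops and no vertices of degree one, since these do not affect connections. Place a network vertex in each corner between two consecutive edges.

The four corners next to an edge $e$ span a quadrilateral, with two sides parallel to $e$ and two sides crossing it. Direct the parallel sides so that $e$ is on their left, and give them weights $xp_e$ and $x$. Direct the crossing sides counterclockwise about the nearer end of $e$, and give them weights $y(1-p_e)$ and $y$. Edges of weight zero are omitted. Tails and heads alternate around each quadrilateral, and each corner is a tail in one quadrilateral and a head in another.

Remove the quadrilateral of $e_0$. On the sphere, the rest lies in a disc with two entry and two exit vertices alternating on its boundary. Use it to fill the rectangle. For $0<x,y<1/2$ this is a network, and
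\[
D(1)W(f)=\sum_{\gamma,C}\sgn(\gamma)(-1)^{|C|}f(\gamma)\omega(\gamma)\omega(C)
\]
is a polynomial in $x,y$ of degree at most $2N$, where $N$ is the number of edges of $K$. An oracle for $W(f)$ yields its coefficients by interpolation.

A term of degree $2N$ uses two opposite sides of every quadrilateral, and so covers every vertex. Such terms correspond to the sets $B$ of edges whose parallel sides are used. The term has weight $x^{2|B|}y^{2N-2|B|}$ times the probability that $B$ is the set of open edges.

Its sign is, up to a constant, that of the bijection from tails to heads. Changing the state of one edge composes this bijection with a transposition. So the sign is $\epsilon(-1)^{|B|}$, where $\epsilon=\pm1$ can be read off from $B=\emptyset$.

Inside the rectangle, the paths and cycles trace the boundaries of the clusters of $B$. The arc system is therefore one of $\alpha,\alpha'$ if $B$ joins $v$ to $v'$, and the other if it does not. Setting $x^2=-1$ and $y^2=1$ in the part of degree $2N$ gives
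\[
\epsilon\big(pf(\alpha)+(1-p)f(\alpha')\big),
\]
where $p$ is the connection probability or its complement. This determines $p$.
\end{proof}

\begin{cor}
Let $\alpha$ be an arc system. The probability $\sum_{\gamma\in\alpha}W(\gamma)$ is determined by the walk data if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\Sigma$ is a disc, and the sources and sinks lie in complementary boundary intervals;
\item[(ii)] $\Sigma$ is an annulus, with the sources on one boundary circle and the sinks on the other.
\end{enumerate}
In these cases it is computable in polynomial time. In all other cases it is $\#P$-hard.
\end{cor}

\begin{proof}
Case (i) is Fomin's identity. In case (ii) the winding determines the arc system, so Theorem \ref{T1} applies, and the coefficients in \eqref{R} are found by interpolation.

In the other cases it suffices, by the preceding proof, to find a saddle with $\alpha'\ne\alpha$. Cut $\Sigma$ along $\alpha$. If a component lies on the left of two arcs, or on the right of two arcs, a band in it between these arcs is a saddle which changes the permutation.

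If a component is not a disc, take one of its boundary circles which contains a side of an arc. A band from that side to itself, parallel to the rest of the circle, is a saddle. It splits off a curve which is non-contractible in the component, and hence in $\Sigma$. So it changes the homotopy class of the arc.

If neither situation occurs, each component is a disc with at most one arc on its left and at most one on its right. These discs are glued in a chain or in a cycle, which gives (i) or (ii).
\end{proof}

\section{Conclusions}

With the factor $E$, the affine identity holds for every annular Markov chain and involves hitting probabilities alone. This gives a universal and explicit scaling limit for the end points and the winding, at every modulus. We have not treated the convergence of the curves themselves, or limits in which the starting points merge as the mesh tends to zero.

Theorem \ref{T4} concerns identities valid for all Markov chains, which is the generality of \cite{Fo} and \cite{AO}. Reversible chains satisfy further identities, such as those of \cite{KW}.

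\end{document}
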